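\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qn}[1]{\langle #1\rangle}
\newcommand{\vt}{v_{\mathrm{tet}}}
\newcommand{\vo}{v_{\mathrm{oct}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[The Volume Conjecture for Twisted Biperiodic Links]{The Volume Conjecture for Augmented\\ and Twisted Biperiodic Links}
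\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boninger conjectured that the toroidal colored Jones polynomial of a hyperbolic link in $T^2\times I$ grows at the rate of the volume. We prove this for fully augmented links, and for links with long twist regions whose circle packing has radii within a factor of three around each twist region. The number of crossings required does not increase under finite covers. We also show that every polyhedral projection on the torus carries infinitely many hyperbolic knots satisfying the conjecture. In each case we determine the asymptotics up to a constant factor. The results hold along odd colors, and along all colors if the link is checkerboard colorable.
\end{abstract}

\maketitle

\section{Introduction}

Quantum invariants are defined by algebra, but they are expected to remember hyperbolic geometry. The basic prediction is due to Kashaev, and in the following form to Murakami and Murakami.

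\begin{conj}[\cite{Ka97,MM}]
If $K\subset S^3$ is a hyperbolic knot, its colored Jones polynomials satisfy
\[
\lim_{n\to\infty}\frac{2\pi}{n}\log|J_n(K;e^{2\pi i/n})|=\Vol(S^3\setminus K).
\]
\end{conj}

Boninger \cite{Bon} constructed polynomials $J_n^T$ for links $L\subset T^2\times I$, and hence for biperiodic links and genus one virtual links. We write $J^T_n(L)$ for the value at $e^{2\pi i/n}$, and $\Vol(L)$ for the volume of $(T^2\times I)\setminus L$.

\begin{conj}[{\cite[Conj.~1.2]{Bon}}]\label{conj:B}
If $L\subset T^2\times I$ is hyperbolic, then
\[
\lim_{n\to\infty}\frac{2\pi}{n}\log|J^T_n(L)|=\Vol(L).
\]
\end{conj}

He proved this for one link, the $2$-by-$2$ square weave, and he also formulated a version in which $n$ runs over odd integers \cite[Conj.~7.1]{Bon}. In this paper we prove a more precise statement for several infinite classes of links. Recall that $L$ is \emph{checkerboard colorable} if its class in $H_1(T^2;\Z/2)$ is zero.

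\begin{defn}\label{def:vg}
A link $L\subset T^2\times I$ has \emph{volume growth} if it is hyperbolic and, for some $C>0$,
\[
|J_n^T(L)|\sim C\sqrt n\,\exp\Big(\frac{n}{2\pi}\Vol(L)\Big)
\]
as $n\to\infty$ through odd integers. If $L$ is checkerboard colorable we require the same through even integers, possibly with another constant.
\end{defn}

A link with volume growth satisfies \cite[Conj.~7.1]{Bon}. If it is checkerboard colorable, it satisfies Conjecture \ref{conj:B}.

Our links are built on a \emph{template}, a $4$-valent graph in $T^2$ whose vertices are boxes. Each box holds a two-strand twist, which may be encircled by a crossing circle. The twist regions of any weakly prime, twist-reduced, cellular diagram form a template which is \emph{packable}: it determines a circle packing with one circle for each face. We call a box \emph{moderate} if the radii of the four circles around it are within a factor of $3$ of one another. A \emph{cover} of a link is its preimage under a finite covering $T^2\to T^2$.

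\begin{named}{Theorem \ref{thm:main}}
For every packable template $G$ there is a number $s_0$ with the following property. Let $L$ be a link on $G$ in which each box either is encircled, or is moderate and has at least $s_0$ crossings. Then $L$ and all of its covers have volume growth.
\end{named}

If every box is encircled, there is no condition on the radii or on the twisting.

\begin{cor}
The fully augmented link of every weakly prime, twist-reduced, cellular diagram in $T^2$ has volume growth.
\end{cor}

Since $s_0$ does not depend on the cover, Theorem \ref{thm:main} is a statement about biperiodic links. It applies, for instance, to the square weave with each crossing replaced by a long twist. If we give up uniformity in covers, we can drop the condition on radii by choosing the directions of the twist regions.

\begin{named}{Theorem \ref{thm:max}}
Every polyhedral $4$-valent graph in $T^2$ underlies a template on which all links with sufficiently many crossings in each box have volume growth.
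\end{named}

This produces hyperbolic knots, and so non-classical virtual knots, which satisfy Conjecture \ref{conj:B} and have arbitrarily large volume. For arbitrary links we obtain an upper bound in terms of twist number, in place of the crossing number in \cite[Prop.~6.1]{Bon}. Below, $\vt$ and $\vo$ are the volumes of the regular ideal tetrahedron and octahedron.

\begin{named}{Theorem \ref{thm:twist}}
If $L\subset T^2\times I$ has a diagram with $N$ twist regions, then
\[
\limsup_{n\to\infty}\frac{2\pi}{n}\log|J_n^T(L)|\le10N\vt,
\]
and the constant $10\vt$ is optimal.
\end{named}

We do not prove Conjecture \ref{conj:B} in general. Remark \ref{rmk:limits} explains where our hypotheses are used.

\subsection*{Circle Packings in the State Sum}
We expand each twist region in a basis of operators whose entries are, apart from phases we can control, nonnegative products of quantum factorials. The states become integer angle structures, and the logarithm of the weight of a state approaches the concave volume functional whose maximum is the circle packing. Twisting moves this critical point slightly into the complex domain. Lagrange multipliers then make every box critical separately, so the estimates can be made one box at a time. This is the source of the uniformity in covers.

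\subsection*{Comparison with Earlier Work}
Volume conjectures for links made of regular ideal octahedra were proved by Costantino \cite{Co}, van der Veen \cite{vdV}, and Belletti, Detcherry, Kalfagianni and Yang \cite{BDKY}. There the invariant is built from a product of $6j$-symbols, one for each pair of octahedra, whereas our polyhedra come from arbitrary circle packings. Long Dehn fillings are treated by Chen and Zhu for twist knots \cite{CZ}, and by Shen \cite{Sh} and Meng, Wu, Yang and Yang \cite{MWYY} for the Chen--Yang conjecture and fundamental shadow links. Our use of Poisson summation and saddle points follows Ohtsuki \cite{Oh}.

The basis of Section 3 is essentially Kashaev's \cite{Ka95,MM}, and constraints of the kind in Proposition \ref{prop:sum} appear in Yokota's work \cite{Yo}. The expansion of a twist is that of Habiro and Masbaum \cite{Ha,Ma}. The variational principle for circle patterns is due to Br\"agger, Rivin, and Bobenko and Springborn \cite{Br,Ri,BS}. The geometry of fully augmented links is due to Agol and Thurston \cite{La}, and on the torus to Kwon \cite{Kw}.

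\subsection*{Outline}
Section 2 reviews $J^T_n$, circle packings and quantum factorials. We derive the state sum in Section 3 and study a single twist region in Section 4. Section 5 identifies the critical value with the volume, and Section 6 proves Theorem \ref{thm:main}. Section 7 contains the results with no condition on radii, and Section 8 gives applications to biperiodic and virtual links.

\section{Background}

\subsection{The Toroidal Colored Jones Polynomial}
Let $\xi=e^{\pi i/n}$ and $q=\xi^2$, and let $V$ be the $n$-dimensional irreducible module of $U_q(sl(2,\C))$. To compute $J_n^T(L)$, one draws $L$ on a flat torus, places $R$-matrices at crossings and duality maps at extrema, and contracts these tensors. The result depends neither on the bases used nor on the flat structure \cite[Sec.~3]{Bon}.

The module $V$ is self-dual \cite{KM}. So, up to a factor of modulus one, we may forget orientations and framings and put $V$ on every strand. A minimum then carries an invariant vector $\Omega\in V\otimes V$, and a maximum carries the inverse pairing. Operators act from bottom to top.

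We realize $V$ as the space of polynomials in $z$ of degree less than $n$, with rescaled generators
\[
Kz^j=-\xi q^jz^j,\qquad \mathsf e z^j=(1-q^{j+1})z^{j+1},\qquad \mathsf f z^j=(q^{-j}-1)z^{j-1}.
\]
On $V\otimes V$ they act by $K\otimes K$, $\mathsf e\otimes1+K\otimes\mathsf e$ and $\mathsf f\otimes K^{-1}+1\otimes\mathsf f$. The invariant vector is
\begin{equation}\label{eq:cup}
\Omega(z_1,z_2)=\sum_{j=0}^{n-1}(-z_1/\xi)^jz_2^{n-1-j}.
\end{equation}
Let $\mathsf C$ be the action on $V\otimes V$ of the Casimir element $\mathsf{fe}+\xi K+\xi^{-1}K^{-1}$, and put
\[
c_j=2\cos\frac{(2j+1)\pi}n.
\]
Under the substitution $c=-2\cos2\alpha$, with $|\Re\alpha|<\pi/2$, an even holomorphic function of $\alpha$ becomes a holomorphic function of $c\in\C\setminus[2,\infty)$.

\begin{lemma}\label{lem:box}
We have $\prod_{j=0}^{n-1}(\mathsf C-c_j)=0$. Up to a factor of modulus one, the two-strand braid with $\sigma\in\Z$ crossings acts as $f(\mathsf C)$, where
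\[
f=e^{in\sigma\alpha^2/\pi}.
\]
If the braid is encircled, $f$ is multiplied by $\sin(2n\alpha)/\sin(2\alpha)$.
\end{lemma}

\begin{proof}
Replace $q$ by $e^{2\pi i/\nu}$, where $\nu$ is irrational and close to $n$. Then $V\otimes V$ is the sum of the irreducible modules of dimension $2j+1$ for $0\le j<n$. On the $j$th summand $\mathsf C=-2\cos2\alpha_j$, where $\alpha_j=\frac\pi2-\frac\pi\nu(j+\frac12)$. The braiding acts there by $(-1)^jq^{j(j+1)/2}$, up to a phase independent of $j$. Up to another such phase this is $e^{i\nu\alpha_j^2/\pi}$. The first two claims follow by letting $\nu\to n$.

An encircling component acts as $\pm S_{n-1}(\mathsf C)$, where $S_{n-1}(2\cos x)=\sin nx/\sin x$ is the Chebyshev polynomial. This gives the last claim.
\end{proof}

\subsection{Templates and Circle Packings}\label{sec:templates}
A \emph{template} is a $4$-valent graph $G\subset T^2$ whose faces are open disks, with two opposite corners at each vertex designated as \emph{ends}. The other two corners are \emph{sides}. We draw each vertex as a box with two legs on top and two on the bottom. Its ends are the top and bottom corners $a,b$, and its sides are the left and right corners $l,r$. A \emph{link on $G$} is formed by putting a two-strand braid with $\sigma_v$ crossings in each box $v$, and encircling some of these braids. It is \emph{fully augmented} if all of them are encircled. It is checkerboard colorable exactly when the faces of $G$ can be $2$-colored.

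The \emph{nerve} of $G$ is the triangulation of $T^2$ with a vertex in each face of $G$, an edge across each edge of $G$, and an edge joining the two sides of each box. We call $G$ \emph{packable} if the lift of its nerve to $\R^2$ is the nerve of a doubly periodic circle packing. By the circle packing theorem, this holds whenever the lifted nerve is simplicial \cite[Ch.~13]{Th}, \cite{BS}. It holds for the template of a weakly prime, twist-reduced, cellular diagram \cite[Sec.~2]{Kw}.

The packing determines the geometry of the fully augmented link \cite{La,Kw}. Consider the \emph{white} hemispheres over its circles, and the \emph{shaded} hemispheres through the three tangency points of each interstice. Modulo translations, they bound a right-angled ideal polyhedron $P$. Doubling $P$ along its white faces turns the shaded triangles into thrice-punctured spheres, two for each box. Gluing each such pair, in one of two ways according to the parity of $\sigma_v$, gives the complement of the fully augmented link.

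The cusp of a crossing circle is tiled by two rectangles. Let $\lambda_v$ be the class of two steps along shaded sides, and let $\mu_v$ be the rational class of one step along a white side, with $(\lambda_v,\mu_v)$ positively oriented. The unencircled box with $\sigma_v$ crossings is obtained by Dehn filling along
\begin{equation}\label{eq:slope}
\mu_v+\tfrac12\sigma_v\lambda_v;
\end{equation}
see \cite[Sec.~2]{FP}. The opposite convention for the sign of a crossing replaces the link by its mirror image, and does not change the volume.

\subsection{Quantum Factorials}
Put $\qn k=2\sin(\pi k/n)$ and $\qn k!=\qn1\cdots\qn k$. Let $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ be the Lobachevsky function. For $0\le k<n$ we have \cite{GL}
\begin{equation}\label{eq:fact}
\qn k!\,\qn{n-1-k}!=n,\qquad \log\qn k!=-\frac n\pi\Lambda\Big(\frac{\pi k}n\Big)+O(\log n).
\end{equation}

We also need the holomorphic interpolation given by Faddeev's quantum dilogarithm; see \cite[App.~A]{Oh}. Extend $\Lambda$ holomorphically to the strip $0<\Re x<\pi$. There are holomorphic functions $F_n$ on this strip with
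\begin{equation}\label{eq:F}
F_n\Big(\frac{\pi k}n\Big)=\frac1{\qn k!},\qquad F_n\Big(x-\frac\pi n\Big)=2\sin x\,F_n(x),\qquad F_n(x)\sim\frac{e^{n\Lambda(x)/\pi}}{\sqrt{2n\sin x}},
\end{equation}
where the last relation is locally uniform.

Finally, we use two facts about volume \cite[Ch.~7]{Th}, \cite{Ri}. The function $\Lambda(x)+\Lambda(y)+\Lambda(\pi-x-y)$ has negative definite Hessian where its three arguments are positive. An ideal pyramid with apex $\infty$, over an inscribed polygon whose sides subtend arcs $2\theta_i$, has volume $\sum\Lambda(\theta_i)$ and dihedral angles $\theta_i$ along its base.

\section{A State Sum over Angle Structures}

As coordinates on $V$ we use the values of a polynomial at the solutions of $z^n=1$, or at the solutions of $z^n=-1$. We call $z$ a \emph{label}. Give the top legs of a box the labels $z_1,z_2$ and the bottom legs the labels $z_1',z_2'$, from left to right. We choose the coordinates so that there are integers $0\le a,b,l,r<n$ with
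\begin{equation}\label{eq:corners}
\frac{z_1}{z_2}=-\xi q^a,\qquad \frac{z_1'}{z_1}=q^l,\qquad \frac{z_2'}{z_1'}=-\xi q^b,\qquad \frac{z_2}{z_2'}=q^r.
\end{equation}
These are the \emph{corner numbers}. Their sum is $-1$ modulo $n$. For $0\le m<n$ and $k=n-1-m$, define
\[
E(a,b,l,r;m)=\frac{n^2}{\qn a!\,\qn b!\,\qn l!\,\qn r!\,\qn{m-a}!\,\qn{m-b}!\,\qn{k-l}!\,\qn{k-r}!}
\]
if $a+b+l+r=n-1$ and all eight arguments are nonnegative. Otherwise put $E=0$. Thus $E\ge0$.

\begin{lemma}\label{lem:entries}
The entries of $f(\mathsf C)$ are
\[
(-1)^{l+r}\xi^{l-r}\sum_{m=0}^{n-1}d(m)E(a,b,l,r;m),\qquad d(m)=(-1)^k\qn k!^2\,f[c_0,\dots,c_k],
\]
where $k=n-1-m$ and the square brackets denote a divided difference.
\end{lemma}

\begin{proof}
Let $X=-K\otimes1$ and $Y=-1\otimes K^{-1}$. Thus $Xp(z_1,z_2)=\xi p(qz_1,z_2)$ and $Yp(z_1,z_2)=\xi^{-1}p(z_1,q^{-1}z_2)$. Both substitutions increase $a$ by one. The Casimir element acts on $V$ as $-2$, and expanding its coproduct gives
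\begin{align*}
\mathsf C&=-\frac{z_1}{z_2}(1-\xi X)(1-\xi Y)-\frac{z_2}{z_1}(1-\xi^{-1}X)(1-\xi^{-1}Y)\\
&\qquad+2(X+Y)-(\xi+\xi^{-1})XY\\
&=c_a+\qn{a+1}^2(X+Y)-\qn{a+1}\qn{a+2}XY.
\end{align*}
We claim that for $0\le l,r\le k<n$, the coefficient of $X^lY^r$ in $\prod_{j<k}(\mathsf C-c_j)$ is
\begin{equation}\label{eq:newton}
\frac{(-1)^{k+l+r}\qn k!^2}{\qn l!\,\qn{k-l}!\,\qn r!\,\qn{k-r}!}\ \prod_{j=a+1}^{a+l+r}\qn j\prod_{j=a+l+r-k+1}^{a+k}\qn j .
\end{equation}
Treat $a$ as an indeterminate and induct on $k$, multiplying on the left by $\mathsf C-c_k$. Put $A=a+1$ and $B=k+1$, so that $c_a-c_k=-\qn{A-B}\qn{A+B}$. After common factors are removed, the inductive step reads
\begin{align*}
\qn B^2\qn{A-B+l+r}={}&\qn{A-B}\qn{B-l}\qn{B-r}+\qn{A+B}\qn l\qn r\\
&+\qn A\big(\qn l\qn{B-r}+\qn r\qn{B-l}\big).
\end{align*}
To verify it, multiply the identity $\qn B\xi^l=\qn{B-l}+\xi^B\qn l$ by the same identity for $r$ and by $\xi^{A-B}$, and take imaginary parts.

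For $0\le a<n$, the products in \eqref{eq:newton} vanish unless $k\le a+l+r<n$ and $a+k<n$. In that range, \eqref{eq:fact} turns \eqref{eq:newton} into $(-1)^{k+l+r}\qn k!^2E$. The lemma now follows from Newton's interpolation formula and Lemma \ref{lem:box}.
\end{proof}

Let $L$ be a link on $G$, and suppose that $n$ is odd or $L$ is checkerboard colorable. If $n$ is odd, we use labels with $z^n=1$ everywhere. If $n$ is even, we take $z^n=\pm1$ according to the color of the face to the left of the strand. Since $(-\xi)^n=(-1)^{n+1}$, these choices are compatible with \eqref{eq:corners}.

By \eqref{eq:cup}, a minimum with labels $z_1,z_2$ has weight $nz_2^{n-1}$ if $z_1=-\xi z_2$, and weight zero otherwise. A maximum has weight $n^{-1}z_1^{1-n}$ if $z_2=-\xi z_1$, and weight zero otherwise. So a label is multiplied by $-\xi$ whenever its strand makes a clockwise half-turn. A \emph{labeling} is an assignment of labels obeying this rule. There are $n$ choices on each edge of $G$. We write $\mathbf k$ for the vector of all corner numbers, and $\mathbf k_v$ for the four at $v$.

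\begin{prop}\label{prop:sum}
There is an integer linear form $\ell$, depending only on the drawing of $G$ and the parity of $n$, such that
\[
|J_n^T(L)|=\Big|\sum_{\text{labelings}}\xi^{\ell(\mathbf k)}\prod_v\sum_{m=0}^{n-1}d_v(m)E(\mathbf k_v;m)\Big|.
\]
In every nonzero term, the corner numbers in each face of $G$ sum to $n-1$.
\end{prop}

\begin{proof}
For each edge $e$, let $z_e$ be its label at one fixed point, and let $\epsilon_e$ be its number of minima minus its number of maxima. Then $\sum\epsilon_e=0$. The extrema therefore contribute $\prod z_e^{-\epsilon_e}$, up to a constant of modulus one.

The factor $(-1)^{l+r}\xi^{l-r}$ equals $(z_1'z_2'/z_1z_2)^{\lceil n/2\rceil}$, multiplied by $\xi^{l-r}$ if $n$ is even. Up to a constant, the product of the terms $(z_1'z_2'/z_1z_2)^{\lceil n/2\rceil}$ over all boxes is $\prod z_e^{2\lceil n/2\rceil\epsilon_e}$. Since $z_e^n$ is constant, the total phase is constant for odd $n$. For even $n$ it is a constant times $\prod_v\xi^{l-r}\prod_ez_e^{-\epsilon_e}$. As $G$ is connected, \eqref{eq:corners} expresses the degree zero monomial $\prod z_e^{-\epsilon_e}$ as a constant times $q$ raised to an integer linear form in $\mathbf k$. This proves the formula.

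Now follow the boundary of a face clockwise. Each corner multiplies the label by $q$ raised to its corner number. Each clockwise half-turn, including the one at an end of a box, multiplies it by $-\xi$. The net number of half-turns is two, so the corner numbers of the face sum to $-1$ modulo $n$. In particular their sum is at least $n-1$. But $G$ has as many faces as boxes, and in a nonzero term the sum at each box is $n-1$. Hence equality holds in every face.
\end{proof}

\section{The Asymptotics of a Twist Region}

The twisting enters Proposition \ref{prop:sum} only through the numbers $d(m)$. Put $\phi=\pi m/n$, and define
\[
\Gamma(\phi,\alpha)=2\Lambda(\phi)+\Lambda\Big(\frac\pi2-\phi-\alpha\Big)+\Lambda\Big(\frac\pi2-\phi+\alpha\Big),\qquad
g(\phi)=\begin{cases}\Gamma(\phi,0),&\phi\le\pi/2,\\0,&\phi\ge\pi/2.\end{cases}
\]
For real arguments,
\begin{equation}\label{eq:dGamma}
\partial_\alpha\Gamma=\log\Big|\frac{\cos(\phi+\alpha)}{\cos(\phi-\alpha)}\Big|.
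\end{equation}
On $0\le\alpha\le\pi/2$, therefore, $\Gamma$ decreases if $\phi<\pi/2$ and increases if $\phi>\pi/2$. Since $\Gamma$ is even in $\alpha$ and $\Gamma(\phi,\pi/2)=0$, its maximum over $\alpha$ is $g(\phi)$.

\begin{lemma}\label{lem:dbound}
For any fixed box, $|d(m)|\le\exp(ng(\phi)/\pi+O(\log n))$ uniformly in $m$. If the box is encircled, then $d(m)=0$ for $m>(n-1)/2$.
\end{lemma}

\begin{proof}
Put $\zeta=(-1)^ne^{2in\alpha}$ and
\[
Q_m(\alpha)=\prod_{j=-m}^{m-1}2\cos\Big(\alpha+\frac{\pi(2j+1)}{2n}\Big).
\]
Then $\prod_{j<n}(c-c_j)=(1+\zeta)^2/\zeta$. Since $c_j=c_{n-1-j}$, we also have $\prod_{k<j<n}(c-c_j)=(-1)^mQ_m(\alpha)$. Cauchy's formula for the divided difference becomes
\begin{equation}\label{eq:dint}
d(m)=\pm\frac{2n^2}{\pi i\,\qn m!^2}\int_{-\pi/2}^{\pi/2}f\,Q_m(\alpha)\,\frac{\zeta\sin2\alpha}{(1+\zeta)^2}\,d\alpha .
\end{equation}
Here the path runs through the upper half-plane, and the sign depends only on $n$.

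Take the path along $\Im\alpha=1/n$, joined vertically to its endpoints. On this path $f\sin2\alpha$ and $\zeta/(1+\zeta)^2$ are bounded independently of $n$. Each factor of $Q_m$ has modulus at most $|2\cos t|+O(1/n)$, where $t$ is the real part of its argument. Comparing a sum with an integral gives
\begin{equation}\label{eq:Qbound}
\frac{|Q_m(\alpha)|}{\qn m!^2}\le\exp\Big(\frac n\pi\Gamma(\phi,\Re\alpha)+O(\log n)\Big),
\end{equation}
and the bound follows.

If $m>(n-1)/2$, the nodes $c_0,\dots,c_k$ are distinct and lie in $(-2,2)$. For an encircled box, $f$ vanishes at each of them.
\end{proof}

\begin{prop}\label{prop:twist}
Fix $\phi^*\in(0,\pi/2)$. There are a complex disk $U$ about $\phi^*$ and a number $\delta>0$ with the following property. If a box is encircled, or if $|\sigma|$ is large enough, then for $\phi=\pi m/n\in U$,
\[
d(m)=\pm\sqrt n\,A_n(\phi)\,e^{n\tilde g(\phi)/\pi}+O\big(e^{n(g(\phi)-\delta)/\pi}\big).
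\]
The sign depends only on $n$, and the $A_n$ are holomorphic and converge uniformly on $U$ to a function without zeros. For an encircled box, $\tilde g=g$. Otherwise $\tilde g(\phi)$ is the value of
\[
H(\phi,\alpha)=\Gamma(\phi,\alpha)+i\sigma\alpha^2+2\pi i\alpha
\]
at its critical point in $\alpha$ near $0$, and $\tilde g\to g$ uniformly on $U$ as $|\sigma|\to\infty$.
\end{prop}

Note that $U$ and $\delta$ do not depend on $\sigma$, although the implied constant may.

\begin{proof}
Choose $U$ and $\eta>0$ so that, for $\phi$ near $\overline U$ and $|\alpha|\le2\eta$, the function $\Gamma$ is holomorphic and $\Re\partial_\alpha^2\Gamma\le-\tan\phi^*$. This is possible because $\partial^2_\alpha\Gamma(\phi^*,0)=-2\tan\phi^*$. Put $\delta=\frac14\eta^2\tan\phi^*$, so that
\begin{equation}\label{eq:gap}
\Re\Gamma(\phi,\pm\eta)\le\Re g(\phi)-2\delta.
\end{equation}
By \eqref{eq:dGamma} and \eqref{eq:Qbound}, the part of \eqref{eq:dint} with $|\Re\alpha|\ge\eta$ belongs to the error term. In the remaining part we write
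\[
\frac{Q_m(\alpha)}{\qn m!^2}=F_n(\phi)^2\,\frac{F_n(\frac\pi2+\alpha-\phi-\frac\pi{2n})}{F_n(\frac\pi2+\alpha+\phi-\frac\pi{2n})}.
\]
This makes the remaining part holomorphic in $\phi\in U$. By \eqref{eq:F}, the right side is $n^{-1}e^{n\Gamma/\pi}$ times a factor which converges uniformly to a function without zeros.

Suppose the box is not encircled. For large $|\sigma|$, the function $H$ has a unique critical point in $|\alpha|<2\eta$, namely
\[
\alpha_\sigma(\phi)=\frac{\pi i}{\tan\phi-i\sigma}+O(\sigma^{-4}).
\]
Hence $\tilde g=g+O(1/|\sigma|)$. Since $\Re\tan\phi$ is bounded below on $U$, the number $\Im\alpha_\sigma$ is positive and of order $\sigma^{-2}$. Move the path to this height. By \eqref{eq:gap}, the two vertical segments contribute exponentially less than $|e^{n\tilde g/\pi}|$. On the horizontal segment $\zeta\to0$, and $\Re H$ is strictly concave with its maximum at $\alpha_\sigma$. Laplace's method gives the assertion, and the limit of $A_n$ is nonzero because $\sin2\alpha_\sigma\ne0$.

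If the box is encircled, then
\[
f\,\frac{\zeta\sin2\alpha}{(1+\zeta)^2}=\pm\frac1{2i}\,e^{in\sigma\alpha^2/\pi}\Big(1-\frac{2\zeta}{1+\zeta}\Big).
\]
For the first term, move the path to the real axis and apply Laplace's method at $\alpha=0$. For the second, move it to a small height $y>0$. There $\Re H\le\Re g-2\pi y+O(y^2)$, so the second term is exponentially smaller than the first. We include it in $A_n$.
\end{proof}

\section{Circle Patterns and Hyperbolic Volume}

\subsection{The Potential of a Box}
Rescale the corner numbers of a box to angles $\theta=(\theta_a,\theta_b,\theta_l,\theta_r)$ with sum $\pi$. For a corner $c$, put $\theta_c'=\phi-\theta_c$ if $c$ is an end, and $\theta'_c=\pi-\phi-\theta_c$ if $c$ is a side. These angles also sum to $\pi$. Let $\Delta$ be the $4$-dimensional polytope of points $x=(\theta,\phi)$ with all $\theta_c,\theta_c'\ge0$. Let $\Delta^+\subset\Delta$ be the part where $\phi\le\pi/2$, and set
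\[
\Phi(x)=\sum_c\big(\Lambda(\theta_c)+\Lambda(\theta_c')\big).
\]
By \eqref{eq:fact} and Lemma \ref{lem:dbound}, at the point $x=\frac{\pi}{n-1}(a,b,l,r,m)\in\Delta$ we have
\begin{equation}\label{eq:boxbound}
|d(m)E(a,b,l,r;m)|\le\exp\Big(\frac n\pi\big(\Phi(x)+g(\phi)\big)+O(\log n)\Big).
\end{equation}

Since $\Lambda(\phi)+\Lambda(\pi-\phi)=0$, the function $\Phi$ is the total volume of four ideal tetrahedra, with angles $\theta_c$, $\theta'_c$ and $\pi-\theta_c-\theta_c'$. On $\Delta^+$, the function $g$ is twice the volume of a tetrahedron with angles $\phi,\frac\pi2-\phi,\frac\pi2$. Therefore $\Phi+g$ has negative definite Hessian in the interior of $\Delta^+$.

Now let $G$ be packable. For a face $F$, let $\rho^*_F$ be the logarithm of the radius of its circle. At a box, $\rho^*\cdot\theta$ denotes the sum of the four angles, each multiplied by the number $\rho_F^*$ of the face containing it.

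\begin{lemma}\label{lem:packing}
At each box $v$, the function $\Phi+g-\rho^*\cdot\theta$ has a unique maximum $x_v^*=(\theta^*_v,\phi_v^*)$ on $\Delta^+$, and it is an interior point. The angles $\theta^*$ in each face sum to $\pi$.
\end{lemma}

\begin{proof}
Let $p$ be the tangency point of the two side circles. The four legs of $v$ correspond to four other tangency points. Let $2\theta_c^*$ be the angle at corner $c$ of the quadrilateral formed by the four centers. This quadrilateral is the union of two triangles of the nerve, so the $\theta^*_c$ sum to $\pi$ at each box and in each face.

Send $p$ to infinity by a M\"obius transformation. The side circles become parallel lines, and the four points become the vertices of a rectangle. Let $2\phi^*\in(0,\pi)$ be the arc of its circumcircle cut off by either line. All remaining circles of the packing lie in this rectangle. Hence the exterior of the circumcircle corresponds to a bounded disk $D$ in the original plane, of radius $R$, say.

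The intersection of $D$ with an end disk has angle $\phi^*$, and its intersection with a side disk has angle $\pi-\phi^*$. Form the triangle whose vertices are the center of $D$, the center of the circle at $c$, and a point where the two circles meet. Its angle at the last vertex is $\pi-\phi^*$ for an end and $\phi^*$ for a side. Its other angles are therefore $\theta_c^*$ and $\theta_c^{*\prime}$. By the law of sines, if $c$ lies in the face $F$, then
\begin{equation}\label{eq:sines}
\frac{\partial\Phi}{\partial\theta_c}=\log\frac{\sin\theta_c'}{\sin\theta_c}=\rho^*_F-\log R.
\end{equation}

The four points span a quadrilateral with sides $2R\sin\theta'_c$. The ratio of the products of opposite sides is M\"obius invariant, so
\begin{equation}\label{eq:cross}
\frac{\partial\Phi}{\partial\phi}=\log\frac{\sin\theta_l'\sin\theta_r'}{\sin\theta_a'\sin\theta_b'}=\log\tan^2\phi^*=-g'(\phi^*).
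\end{equation}
Thus $x^*_v$ is an interior critical point, and concavity finishes the proof.
\end{proof}

On the rest of $\Delta$ we need a separate estimate.

\begin{lemma}\label{lem:moderate}
If $v$ is moderate, then $x_v^*$ is the unique maximum of $\Phi+g-\rho^*\cdot\theta$ on all of $\Delta$.
\end{lemma}

\begin{proof}
Let $\theta^0=(\frac\pi6,\frac\pi6,\frac\pi3,\frac\pi3)$. At $(\theta^0,\frac\pi3)\in\Delta^+$ we have $\Phi+g=6\Lambda(\frac\pi6)+6\Lambda(\frac\pi3)=5\vt>5$. Since $g=0$ off $\Delta^+$, it suffices to show that $\Phi-\rho^*\cdot(\theta-\theta^0)<5$ on $\Delta$.

Differentiation shows that $\Lambda(s)+\Lambda(t)\le2\Lambda(\frac{s+t}2)$ when $s,t\ge0$ and $s+t\le\pi$. So, among nonnegative angles with a given sum at most $\pi$, equal angles maximize the sum of the values of $\Lambda$. In particular $\sum\Lambda(\theta'_c)\le\vo/2<1.84$.

Let $S$ be the set of corners with $\theta_c>\theta_c^0$. Since $v$ is moderate,
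\[
\sum_c\Lambda(\theta_c)-\rho^*\cdot(\theta-\theta^0)\le W:=\sum_c\Lambda(\theta_c)+\log3\sum_{c\in S}(\theta_c-\theta_c^0).
\]
We show that $W<3$. If $|S|$ is $0$ or $3$, then $W\le\frac12\vo+\frac\pi3\log3<2.99$. In the other cases, let $t$ be the mean of the angles outside $S$. If $|S|=1$, then
\[
W\le3\Lambda(t)-\Lambda(3t)+\Big(\frac{5\pi}6-3t\Big)\log3\le\frac{5\pi}6\log3<2.88,
\]
because $\sin3t\le3\sin t$ makes the middle expression decreasing. If $|S|=2$, then
\[
W\le\frac{2\pi}3\log3-2\int_0^t\log(3\tan s)\,ds\le\frac{2\pi}3\log3+\frac23<2.97,
\]
because $\tan s\ge s$.
\end{proof}

\subsection{The Critical Value}
Let $\mathcal X$ be the complex affine space of tuples $x=(x_v)$ whose angles $\theta$ sum to $\pi$ at each box and in each face. Given a function $t$ on the edges of $G$, define $(\partial t)_c=t_{e'}-t_e$, where the corner $c$ runs counterclockwise around its box from $e$ to $e'$.

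We also record a limiting form of \eqref{eq:corners}. Label each strand by the complex conjugate $z^*$ of the unit vector pointing from the center of the circle on its left to the center of the circle on its right. This label changes sign at an extremum. At a box it satisfies
\begin{equation}\label{eq:classical}
\frac{z_1}{z_2}=-e^{2i\theta_a},\qquad\frac{z_1'}{z_1}=e^{2i\theta_l},\qquad\frac{z_2'}{z_1'}=-e^{2i\theta_b},\qquad\frac{z_2}{z_2'}=e^{2i\theta_r},
\end{equation}
with $\theta=\theta^*$.

\begin{prop}\label{prop:volume}
Let $L$ be a link on $G$ whose unencircled boxes have at least $s$ crossings. Let $\tilde g_v$ be given by Proposition \ref{prop:twist} near $\phi_v^*$. For large $s$, the function
\[
\mathcal W(x)=\sum_v\big(\Phi(x_v)+\tilde g_v(\phi_v)\big)
\]
has a critical point $x^\circ\in\mathcal X$ with the following properties.
\begin{enumerate}
\item[(a)] There are numbers $\rho^\circ_F\in\C$ such that each $x_v^\circ$ is a critical point of $\Phi+\tilde g_v-\rho^\circ\cdot\theta$.
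\item[(b)] We have $\theta^\circ-\theta^*=\partial t^\circ$ for a complex function $t^\circ$ on the edges.
\item[(c)] As $s\to\infty$, we have $(x^\circ,\rho^\circ,t^\circ)\to(x^*,\rho^*,0)$.
\item[(d)] The link $L$ is hyperbolic, and $2\Re\mathcal W(x^\circ)=\Vol(L)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:packing}, $x^*$ is a nondegenerate critical point of $\sum_v(\Phi+g)$ on $\mathcal X$, with Lagrange multipliers $\rho^*$ for the face conditions. Since $\tilde g_v\to g$, there is a critical point $x^\circ\to x^*$ with multipliers $\rho^\circ\to\rho^*$. This gives (a).

For small $\alpha=(\alpha_v)$, let $x(\alpha)\in\mathcal X$ be the critical point near $x^*$ of
\[
\sum_v\big(\Phi(x_v)+\Gamma(\phi_v,\alpha_v)\big),
\]
and let $\mathcal V(\alpha)$ be the critical value. Both depend holomorphically on $\alpha$.

Suppose first that $\alpha$ is real, so that $x(\alpha)$ is real. The Lagrange multipliers give a radius to each face and each box, satisfying \eqref{eq:sines}. At each corner, double the corresponding triangle across the side joining the two centers to obtain a kite. The kites glue to a Euclidean cone metric on $T^2$. The cone angle at each center is $2\pi$. At each other vertex four kites meet, two from each adjacent box, and each pair contributes $\phi_v+(\pi-\phi_v)$. So the metric is flat, and we obtain a doubly periodic circle pattern in which the circles of adjacent faces of $G$ are tangent.

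The directions between the centers of these circles satisfy \eqref{eq:classical} with $\theta=\theta(\alpha)$. Writing them as $z^*e^{2it}$ shows that $\theta(\alpha)-\theta^*$ lies in the image of $\partial$. By analytic continuation, this also holds for complex $\alpha$.

Return to real $\alpha$. The ideal polyhedron above the pattern has volume $\sum\Phi(x_v)$. It has a quadrilateral face for each box, with dihedral angles $\phi_v$ at the ends and $\pi-\phi_v$ at the sides. Consider the ideal pyramid with base angles
\[
\phi_v,\quad \tfrac\pi2-\phi_v-\alpha_v,\quad\phi_v,\quad\tfrac\pi2-\phi_v+\alpha_v .
\]
Its volume is $\Gamma(\phi_v,\alpha_v)$. As in \eqref{eq:cross}, the equation $\partial_\phi(\Phi+\Gamma)=0$ says that its base is isometric to the quadrilateral face. Attach it there, with the angles $\phi_v$ at the sides.

Two faces of each pyramid then extend white faces, and the other two are shaded triangles. The result is a deformation $P(\alpha)$ of $P$ with volume $\mathcal V(\alpha)$. One shaded triangle at $v$ meets its end face at angle $\frac\pi2-\alpha_v$ and both side faces at angle $\frac\pi2+\alpha_v$. The other has the supplementary angles.

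Double $P(\alpha)$ along its white faces. Each boundary component is the double of an ideal triangle, and the two components at $v$ are bent by opposite angles. They can therefore be glued, with or without a half-twist. This gives a hyperbolic structure of volume $2\mathcal V(\alpha)$ on the complement of the fully augmented link. The two cusps of $T^2\times I$ are complete because the pattern is periodic. The cusps of the strands are complete because their meridians are products of reflections in tangent planes.

The cusp of the crossing circle at $v$ is tiled by two congruent isosceles trapezoids. Their white sides make an angle $2\alpha_v$, and their shaded sides have lengths in the ratio $\cos(\phi_v+\alpha_v):\cos(\phi_v-\alpha_v)$. By \eqref{eq:dGamma}, the logarithmic holonomies of $\lambda_v$ and $\mu_v$ are, up to a common sign,
\begin{equation}\label{eq:hol}
u_v=4i\alpha_v,\qquad h_v=\partial\mathcal V/\partial\alpha_v .
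\end{equation}
The relative sign is fixed by the orientation, since $h_v/u_v\to\frac i2\tan\phi_v^*$.

The $u_v$ are holomorphic coordinates on the space of nearby structures whose other cusps are complete \cite{Th,NZ}. Hence \eqref{eq:hol} holds for complex $\alpha$ as well. On this space the volume satisfies \cite{NZ}
\[
d\Vol=\frac12\sum_v(\Re h_v\,d\Im u_v-\Re u_v\,d\Im h_v).
\]
Integrating from $\alpha=0$ and using \eqref{eq:hol}, we obtain
\begin{equation}\label{eq:NZ}
\Vol=2\Re\mathcal V(\alpha)-\frac12\sum_v\Re u_v\,\Im h_v.
\end{equation}

Finally, put $\alpha_v=0$ at encircled boxes and $\alpha_v=\alpha_{\sigma_v}(\phi_v^\circ)$ at the others. Then $x^\circ=x(\alpha)$, which proves (b) and the rest of (c). At an unencircled box, the equation $\partial_\alpha H=0$ reads
\[
h_v+\tfrac12\sigma_vu_v=-2\pi i.
\]
This is the Dehn filling equation for the slope \eqref{eq:slope}. By Thurston's theorem, $L$ is hyperbolic and its volume is \eqref{eq:NZ}. The same equation gives
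\[
-\tfrac12\Re u_v\Im h_v=-4(\pi+\sigma_v\Re\alpha_v)\Im\alpha_v=2\Re(i\sigma_v\alpha_v^2+2\pi i\alpha_v),
\]
and (d) follows.
\end{proof}

\section{The Volume Conjecture for Augmented and Twisted Links}

The next lemma will be applied to one box at a time. What matters is that $\varepsilon$ and $c$ depend only on the three listed constants.

\begin{lemma}\label{lem:fourier}
Given $\eta,\delta,B>0$, there are $\varepsilon,c>0$ such that the following holds. Let $S$ be holomorphic on the ball $|x|<2\eta$ in $\C^4$, with $\|S''\|\le B$ and $\Re S''\le-B^{-1}\mathrm{Id}$. Suppose that $S$ and $S'$ vanish at a point $x^\circ$ with $|x^\circ|\le\varepsilon$. Let $A_n\to A$ uniformly be holomorphic functions on the ball, with $A(x^\circ)\neq0$. Let $\beta_n$ be a function on a translate of $\frac\pi n\Z^4$ in $\R^4$, supported in a fixed bounded set, such that
\[
\beta_n(x)=\mathbf 1_{|x|\le\eta}\,A_n(x)e^{nS(x)}+O(e^{-\delta n}).
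\]
Put $\hat\beta_n(\omega)=n^{-2}\sum_x\beta_n(x)e^{-2i\omega\cdot(x-x^\circ)}$. Then
\[
\hat\beta_n(\omega)=O(e^{-c|\omega|^2/n})\qquad\text{for }\omega\in\R^4,\ \|\omega\|_\infty\le n/2.
\]
Moreover, $\hat\beta_n(\sqrt n\,y)$ converges locally uniformly to a nonzero multiple of $\exp(2y\cdot S''(x^\circ)^{-1}y)$.
\end{lemma}

\begin{proof}
Taylor's formula gives, for real $s$ and $y$,
\begin{equation}\label{eq:taylor}
\Re S(x^\circ+s+iy)\le-\frac{|s|^2}{4B}+B'|y|^2,
\end{equation}
where $B'$ depends only on $B$. We choose $\kappa>0$ small in terms of $\eta$ and $B$, and then $\varepsilon$ small in terms of $\kappa$ and $\delta$. Call a quantity \emph{negligible} if it is $O(e^{-\delta'n})$, with $\delta'>0$ depending only on $\eta,\delta,B$. Note that $|e^{2i\omega\cdot x^\circ}|\le e^{2\varepsilon n}$.

Let $\chi$ be a smooth cutoff supported in $|x|\le\eta$ and equal to $1$ on $|x|\le\eta/2$. By \eqref{eq:taylor}, replacing $\beta_n$ by $\chi A_ne^{nS}$ changes $\hat\beta_n$ negligibly. Poisson summation then expresses $\hat\beta_n(\omega)$ as a sum over $\nu\in\Z^4$ of the terms
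\[
\frac{n^2}{\pi^4}\,e^{2i\omega\cdot x^\circ}\int_{\R^4}\chi A_ne^{nS-2i(\omega+n\nu)\cdot x}\,dx,
\]
multiplied by phases which equal $1$ for $\nu=0$. We shift these integrals by imaginary vectors of size $O(\kappa)$, keeping $\chi$ a function of $\Re x$. The resulting errors are supported where $d\chi\ne0$, and for the shifts below they are negligible by \eqref{eq:taylor}.

For $\nu\ne0$, put $\omega'=\omega+n\nu$, so that $|\omega'|\ge n\|\nu\|_\infty/2$. Integrate by parts five times to gain a summable factor $O(|\nu|^{-5})$, and then shift by $-i\kappa\omega'/|\omega'|$. The real part of the total exponent is at most $n(B'(\kappa+\varepsilon)^2-\kappa+2\varepsilon)$. So the sum of these terms is negligible.

For $\nu=0$, shift to $\Im x=\Im x^\circ-\kappa\omega/n$. Provided $B'\kappa\le1$, the real part of the total exponent is at most $-n|s|^2/4B-\kappa|\omega|^2/n$. This proves the bound. The limit follows by rescaling $s$ by $\sqrt n$ and using dominated convergence.
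\end{proof}

\begin{thm}\label{thm:main}
For every packable template $G$ there is a number $s_0$ with the following property. Let $L$ be a link on $G$ in which each box either is encircled, or is moderate and has at least $s_0$ crossings. Then $L$ and all of its covers have volume growth.
\end{thm}

\begin{proof}
Let $L'$ be a cover of $L$, on a template $G'$ with $N$ boxes. Let $n$ run through a parity class allowed for $L'$ by Definition \ref{def:vg}. Apply Proposition \ref{prop:volume} to $L$, and lift $x^*$, $x^\circ$, $\rho^\circ$, $t^\circ$ and $z^*$ to $G'$. Let $M_v$ be the value of $\Phi+\tilde g_v-\rho^\circ\cdot\theta$ at $x_v^\circ$. Since volume is multiplicative in covers,
\begin{equation}\label{eq:total}
2\Re\Big(\sum_vM_v+\pi\sum_F\rho_F^\circ\Big)=\Vol(L'),
\end{equation}
where the sums are over the boxes and faces of $G'$.

We first normalize the boxes. Write the linear form of Proposition \ref{prop:sum} as $\ell=\sum_v\ell_v(\mathbf k_v)$, and set
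\[
\beta_v=\pm n^{3/2}\,d_v(m)\,E(\mathbf k_v;m)\,\xi^{\ell_v(\mathbf k_v)}\exp\Big(-\rho^\circ\cdot\mathbf k_v-\frac n\pi M_v\Big),
\]
with the sign from Proposition \ref{prop:twist}. Regard $\beta_v$ as a function of $\frac\pi n(a,l,r,m)$, with the origin moved to $x_v^*$. We claim that Lemma \ref{lem:fourier} applies with
\[
S=\frac1\pi\big(\Phi+\tilde g_v-\rho^\circ\cdot\theta-M_v\big),
\]
and with constants $\eta,\delta,B$ depending only on $G$.

Choose $\eta$ and $B$ so that the Hessian conditions hold strictly for $(\Phi+g)/\pi$ near each $x_v^*$. They persist for $S$ when $s_0$ is large. Within distance $\eta$ of $x_v^*$, the required form of $\beta_v$ follows from \eqref{eq:F} and Proposition \ref{prop:twist}. The factor $\xi^{\ell_v}$ affects only the amplitude $A_n$.

Outside this ball, $\Phi+g-\rho^*\cdot\theta$ stays a fixed amount below its maximum. For a moderate box this is Lemma \ref{lem:moderate}. For an encircled box it follows from Lemma \ref{lem:packing}, since only $\Delta^+$ occurs by Lemma \ref{lem:dbound}. As $s_0\to\infty$, we have $\rho^\circ\to\rho^*$, and $M_v$ tends to this maximum. So \eqref{eq:boxbound} gives the required error bound, and the claim is proved.

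In a nonzero term of Proposition \ref{prop:sum}, every face has corner sum $n-1$. Hence $\sum_v\rho^\circ\cdot\mathbf k_v=(n-1)\sum_F\rho^\circ_F$, and by \eqref{eq:total},
\begin{equation}\label{eq:normalized}
|J_n^T(L')|=C_0\,n^{-3N/2}\,e^{n\Vol(L')/2\pi}\,\Big|\sum_{\text{labelings}}\prod_v\sum_m\beta_v\Big|,
\end{equation}
where $C_0>0$ is independent of $n$.

Next we take Fourier transforms along the edges. Choose a labeling within $O(1/n)$ of $z^*$. By \eqref{eq:corners} and \eqref{eq:classical}, its corner numbers satisfy $\frac\pi n\mathbf k^{(n)}=\theta^*+O(1/n)$. Every labeling is obtained from it by multiplying the labels on each edge $e$ by some $q^{j_e}$, and then $\mathbf k\equiv\mathbf k^{(n)}+\partial j$ modulo $n$. At a box, $\sum_m\beta_v$ depends only on the differences of the four numbers $j_e$. It therefore has an expansion
\[
\sum_m\beta_v=\frac1n\sum_w b_v(w)\,q^{w\cdot j},\qquad b_v(w)=n^{-2}\sum_{\mathbf k_v,m}\beta_v\,q^{-w\cdot j},
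\]
over the vectors $w\in(\Z/n)^4$ with sum zero.

Summing over $j$ forces the values of $w$ at the two ends of each edge to be opposite. In other words, $w$ is a flow on $G'$ modulo $n$. Represent its values by integers of modulus at most $n/2$, opposite at the two ends of each edge. Put $\tilde b_v(w)=b_v(w)e^{2iw\cdot t^\circ}$. The inserted factors cancel along every edge. Since $G'$ has $2N$ edges, \eqref{eq:normalized} becomes
\begin{equation}\label{eq:flows}
|J_n^T(L')|=C_0\,n^{-N/2}\,e^{n\Vol(L')/2\pi}\,\Big|\sum_{\text{flows }w}\prod_v\tilde b_v(w_v)\Big|.
\end{equation}

It remains to estimate $\tilde b_v$. Suppose $\|w_v\|_\infty\le n/8$. Then the entries of $w_v$ sum to zero as integers. Summation by parts around the box gives $w_v\cdot j=\omega\cdot\partial j$, where $\omega$ is an integer linear form in the corners $a,l,r$. The map $w_v\mapsto\omega$ is linear and injective, and $\|\omega\|_\infty\le n/2$. Give $\omega$ the component zero in the direction of $m$. By Proposition \ref{prop:volume}(b),
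\begin{equation}\label{eq:local}
\tilde b_v(w_v)=\hat\beta_v(\omega)\exp\Big(2i\omega\cdot\big(\tfrac\pi n\mathbf k_v^{(n)}-\theta_v^*\big)\Big).
\end{equation}
The last factor has modulus one, and tends to $1$ if $w_v=O(\sqrt n)$.

Suppose instead that $\|w_v\|_\infty>n/8$. Define $\omega$ in the same way modulo $n$, with $\|\omega\|_\infty\le n/2$. Modulo $n$, each entry of $w_v$ is a difference of two numbers among $0$ and the entries of $\omega$. So $\|\omega\|_\infty>n/16$. Lemma \ref{lem:fourier} gives
\[
|\tilde b_v(w_v)|\le C\exp\Big(n\big(-\tfrac c{256}+2|x_v^\circ-x_v^*|+4\|t^\circ\|_\infty\big)\Big).
\]
This decays exponentially if $s_0$ is large. We have now made all our choices of $s_0$, and none of them depends on the cover.

In both cases $\tilde b_v(w_v)=O(e^{-c'|w_v|^2/n})$ for some $c'>0$. Up to an exponentially small error, the sum in \eqref{eq:flows} is therefore over integer flows with entries of modulus at most $n/8$. Integer flows form a lattice of rank $2N-N+1=N+1$. By \eqref{eq:local}, Lemma \ref{lem:fourier} and dominated convergence, $n^{-(N+1)/2}$ times the sum tends to a nonzero multiple of a Gaussian integral over the space of real flows.

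The inverse of a symmetric matrix with negative definite real part again has negative definite real part. So the quadratic form in this Gaussian integral has negative definite real part, and the integral is nonzero. Substituting in \eqref{eq:flows} gives $|J^T_n(L')|\sim C\sqrt n\,e^{n\Vol(L')/2\pi}$ with $C>0$.
\end{proof}

\section{Beyond Moderate Boxes}

\subsection{Polyhedral Projections}
Call a $4$-valent graph in $T^2$ \emph{polyhedral} if the closed faces of its lift to $\R^2$ are embedded polygons with at least three sides, any two of which meet in at most one vertex or one edge. The square and triaxial lattices are examples. Every choice of ends makes such a graph a packable template, because the lifted nerve is simplicial.

\begin{thm}\label{thm:max}
Every polyhedral $4$-valent graph in $T^2$ underlies a template on which all links with sufficiently many crossings in each box have volume growth.
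\end{thm}

\begin{proof}
Among the finitely many templates on the graph, choose one, $G$, whose fully augmented link has the largest volume $V_0$. Split the sum in Proposition \ref{prop:sum} according to the set $S$ of boxes with $m>(n-1)/2$.

The proof of Theorem \ref{thm:main} used moderation only to bound terms outside $\Delta^+$. It therefore applies to the part of the sum with $S=\varnothing$, and shows that this part has modulus asymptotic to $C\sqrt n\,e^{n\Vol(L)/2\pi}$.

For $S\ne\varnothing$, let $G^S$ be the template obtained by exchanging ends and sides at the boxes of $S$. This exchange, together with $\phi\mapsto\pi-\phi$, preserves $\Phi$. Consider the compact set of real points of $\mathcal X$ with every $x_v\in\Delta$, where $\phi_v\ge\pi/2$ on $S$ and $\phi_v\le\pi/2$ off $S$. Apply Lemma \ref{lem:packing} and Proposition \ref{prop:volume}(d) to the fully augmented link on $G^S$. They show that, on this set,
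\[
\sum_v\Phi(x_v)+\sum_{v\notin S}g(\phi_v)+\sum_{v\in S}g(\pi-\phi_v)\le V_0/2,
\]
and that the left side is maximal only at an interior point. The last sum is nonnegative, and it is positive at that point. Hence $\sum_v(\Phi+g)\le V_0/2-\delta$ on the set, for some $\delta>0$ depending only on $G$.

By \eqref{eq:boxbound}, the terms with $S\ne\varnothing$ total at most $\exp(n(V_0-2\delta)/2\pi+O(\log n))$. Since $\Vol(L)\to V_0$ as the twisting grows, they are exponentially smaller than the part with $S=\varnothing$.
\end{proof}

\subsection{An Upper Bound for All Links}

\begin{thm}\label{thm:twist}
If $L\subset T^2\times I$ has a diagram with $N$ twist regions, then
\[
\limsup_{n\to\infty}\frac{2\pi}{n}\log|J_n^T(L)|\le10N\vt,
\]
and the constant $10\vt$ is optimal.
\end{thm}

\begin{proof}
Apply Lemmas \ref{lem:packing} and \ref{lem:moderate} to the hexagonal packing, in which all radii are equal. They show that the maximum of $\Phi+g$ on $\Delta$ is $5\vt$, attained at $(\theta^0,\frac\pi3)$. By \eqref{eq:boxbound}, the entries of each twist region are at most $\exp(5n\vt/\pi+O(\log n))$. Changing to the basis $z^j$ costs only a power of $n$. In that basis the nonzero weights of extrema have modulus one, and there are polynomially many states. This proves the inequality, for both parities of $n$.

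A fully augmented link with $N$ boxes and hexagonal packing has volume $10N\vt$. The volumes of its long fillings approach this number, so optimality follows from Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}\label{rmk:limits}
Our method has three limitations. Long twisting keeps the complex critical point near the real one, and we have no lower bound for general links with short twist regions. Moderation, or the maximality in Theorem \ref{thm:max}, lets us estimate the terms with $\phi>\pi/2$ by their absolute values. For other templates one may have to use cancellation among these terms. Finally, if $n$ is even and $L$ is not checkerboard colorable, the labels of Section 3 cannot be chosen consistently.
\end{rmk}

\section{Biperiodic and Virtual Links}

The projection of the square weave carries two especially symmetric templates. If all boxes are parallel, the nerve is the triangular lattice and all radii are equal. If the sides of every box lie in faces of one checkerboard color, there are two radii, with ratio $1+\sqrt2$. In both cases every box is moderate, so Theorem \ref{thm:main} gives the following.

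\begin{cor}
Fix one of these two templates in $\R^2$ and a lattice $\Pi$ of translations preserving it. There is a number $s_0$ with the following property. If $\widetilde L\subset\R^2\times I$ is a $\Pi$-periodic link on the template with at least $s_0$ crossings in each box, then $\widetilde L/\Pi'$ has volume growth for every sublattice $\Pi'\subset\Pi$ of finite index.
\end{cor}

In particular, a single biperiodic link gives links of unbounded volume satisfying Conjecture \ref{conj:B}, all with the same bounded number of crossings per twist region. We finish with knots.

\begin{cor}
Every checkerboard colorable polyhedral graph in $T^2$ carries infinitely many hyperbolic knots satisfying Conjecture \ref{conj:B}. Such knots represent non-classical virtual knots, and as the graph varies their volumes are unbounded.
\end{cor}

\begin{proof}
Use the template of Theorem \ref{thm:max}, with no box encircled. If a link on it has several components, then some box contains strands of two of them, because the graph is connected. Changing the parity of the twisting in that box merges the two components. So some choice of parities gives a knot.

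Let the twisting tend to infinity with these parities. The resulting knots have volume growth. Their volumes approach that of the fully augmented link from below \cite{Th,NZ}, so infinitely many are distinct. For a quotient of the square lattice with $N$ vertices, this limit is at least $10N\vt$.

A hyperbolic knot in $T^2\times I$ meets every essential vertical annulus. Its virtual genus is therefore one, by Kuperberg's theorem \cite{Ku}.
\end{proof}

\end{document}
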